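\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\supp}{supp}

\title{\textbf{Identifying the Effects of Electricity Market Integration from Prices}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that prices and renewable forecasts point identify what market integration does to electricity prices. We consider any number of coupled markets whose supply curves are unobserved, random, of arbitrary increasing shape, and arbitrarily dependent. Under a tail condition, the distribution of prices given residual demand under one known convex network determines that distribution under every other. The result covers autarky, new lines, flow-based coupling and storage. It identifies the gains from trade and the effect of integration on gas pass-through. For polyhedral networks and continuously distributed bids we obtain two further results. Bounded variation in renewables yields an unbiased estimator with a finite-sample $T^{-1/2}$ confidence bound, without stationarity. With full support, prices also identify the network itself, up to a translation.
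\end{abstract}

\section{Introduction}

In 2022 the price of gas passed into electricity prices across Europe, including in countries that burn little of it. The lines that carried the shock also carried wind, water and nuclear power to the countries that were short of them. Governments have since been asked to build more of these lines, and some have considered restricting them. Either decision rests on a counterfactual: how would prices have behaved under a different grid?

Ravazzolo, Rossini and Viselli (2025) study nine European markets with a mixed-frequency panel, in which hourly prices respond to hourly forecasts of demand and renewable generation and to daily fuel prices. They argue that integration dampens some shocks and magnifies others. Their later work separates the structural shocks behind German and Italian prices (Ravazzolo et al., 2026). Both studies describe prices under the existing grid. Studies that change the grid rely on order books (Annan-Phan and Roques, 2018) or on a structural model of dispatch (Gonzales et al., 2023). An older literature warns that price comovement is a poor measure of integration (Baulch, 1997; McNew and Fackler, 1997).

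We ask whether prices and forecasts suffice when nothing parametric is assumed about supply. The difficulty is that the unobservable is infinite-dimensional. Outages, water values and fuel contracts reshape each supply curve every day, and one day reveals one point of it. A new line moves all markets to other points, and where each market ends up depends on the curves of all the others.

Nonparametric identification of simultaneous systems usually allows one scalar unobservable per equation (Matzkin, 2008; Berry and Haile, 2018). The same holds per good in the bundle model of Fox and Lazzati (2017), who also identify interaction terms. Masten (2018) allows random slopes in linear systems, and Allen and Rehbeck (2019) treat heterogeneity that is additively separable from the covariates. With unrestricted curves, one typically obtains weighted averages of slopes (Angrist et al., 2000) or bounds (Hausman and Newey, 2016; Kitamura and Stoye, 2019). Discrete choice is an exception (Bhattacharya, 2015). The closest result we know concerns a single good. Blomquist et al.\ (2015) show that the distribution of choices from a convex budget set is determined by the distribution of choices from linear ones. Their argument uses the order of the real line, and the one-market case of our first theorem is its analogue.

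We make three contributions. The first and main one is that all convex networks are equally informative: the conditional distribution of prices under any one of them determines that under any other (Theorem~\ref{th:main}). The supply curves may have steps and any dependence across markets. The second is an explicit estimator, which needs only enough variation in renewables to mimic the trade flows (Theorem~\ref{th:est}). The third is that a polyhedral network need not be known, because prices reveal it (Theorem~\ref{th:net}). None of the arguments is specific to electricity.

All three results come from one identity. We expand the Jacobian of the market-clearing map in principal minors, as in Good's (1960) multivariate Lagrange inversion. Each supply curve enters the determinant linearly, so the coupled distribution is a linear transform of the autarky distribution. After an exponential weighting, that transform is close to the identity in total variation and is therefore injective.

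Section~\ref{sec:model} describes the markets and the data. Section~\ref{sec:id} gives the identification result and Section~\ref{sec:est} the estimator. Section~\ref{sec:net} turns to unknown networks, and Section~\ref{sec:concl} concludes. Proofs are in Appendix~\ref{app}.

\section{Merit orders, renewables, and the network}\label{sec:model}

There are $n$ markets, each a bidding zone or a zone in a given hour. The analyst observes the price vector $P\in\R^n$ and residual demand $Z\in\R^n$, which is forecasted load less forecasted wind and solar generation. She also observes covariates $X$, such as daily fuel prices and past electricity prices. Except in Section~\ref{sec:est}, all probabilities are conditional on $X$.

The \emph{merit order} of market $i$ is a random, nondecreasing, left-continuous function $c_i:\R\to\R$. It gives the price at which local bids, net of price-responsive demand, deliver a given quantity. It is not observed. We write
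\[
c(q)=\bigl(c_1(q_1),\dots,c_n(q_n)\bigr),\qquad C(q)=\sum_{i=1}^n\int_0^{q_i}c_i(x)\,dx .
\]

A \emph{network} is a nonrandom closed proper convex function $\tau:\R^n\to\R\cup\{+\infty\}$ with bounded domain. The value $\tau(m)$ is the cost of delivering net imports $m$. We denote the closure of the domain by $K$ and the conjugate by
\[
h(a)=\sup_m\{a\cdot m-\tau(m)\}.
\]
Thus $h(a)$ is the largest trading profit at prices $a$. Under bilateral capacity limits or linearized Kirchhoff laws, $\tau$ is the indicator of a polytope: zero on $K$ and infinite elsewhere. Convex transport costs and batteries operated within the day also fit the definition. The network is \emph{polyhedral} if its epigraph is a polyhedron. \emph{Autarky}, $\tau_0$, is the indicator of $\{0\}$.

As in Samuelson (1952), the coupled market solves
\begin{equation}\label{eq:V}
V_\tau(z)=\min_m\{C(z-m)+\tau(m)\}.
\end{equation}
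A vector $p$ is a \emph{clearing price} if $p\in\partial C(z-m)$ and $m\in\partial h(p)$ for some $m$. The clearing prices are the subgradients of $V_\tau$ at $z$. For almost every $z$ there is therefore exactly one, $p_\tau(z)=\nabla V_\tau(z)$. In autarky it is $c(z)$. Let
\[
F_\tau(A\mid z)=\Pr\bigl(p_\tau(z)\in A\bigr).
\]

\begin{assumption}\label{as:exo}
$Z$ is independent of $c$ and has a positive density on $\R^n$.
\end{assumption}

\begin{assumption}\label{as:tail}
There is a fixed price limit $\bar p\le+\infty$ such that $c_i\le\bar p$ and $\inf_q c_i(q)<\bar p$ almost surely. For each $u<\bar p$, the quantity $Q_i(u)=\sup\{q:c_i(q)<u\}$ satisfies $\E e^{\varepsilon Q_i(u)}<\infty$ for some $\varepsilon>0$.
\end{assumption}

Under Assumption~\ref{as:exo}, the data reveal $F_\tau(\cdot\mid z)$ for the network in place and almost every $z$. The tail condition in Assumption~\ref{as:tail} holds if installed capacity is bounded and the price is at its limit beyond capacity. It also holds for increasing linear merit orders with fixed slopes and Gaussian intercepts.

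The model alone does not say whether integration amplifies a gas shock. Take two markets with $c_i(q)=g\one\{q>0\}$, where $g$ is the cost of gas-fired generation, and independent $\mathcal N(\mu,1)$ residual demands. The mean price is $g\Phi(\mu)$ in autarky and tends to $g\Phi(\sqrt2\mu)$ as the line between them grows. Integration raises pass-through if $\mu>0$ and lowers it if $\mu<0$. The answer has to come from data.

\section{Identification of counterfactual prices}\label{sec:id}

\subsection{Notation}

For $R\subseteq\{1,\dots,n\}$, let $a_R$ be the corresponding subvector of $a$ and let $\partial_R=\prod_{i\in R}\partial_i$. The projection of $K$ on the coordinates in $R$ is $K_R$, with volume $|K_R|$. For $R=\emptyset$, volumes and determinants equal one and integrals are omitted. Vector inequalities hold coordinate by coordinate. We choose $\rho$ with $K\subseteq[-\rho,\rho]^n$. Finally, $O_u=(-\infty,u)^n$, and $\|\cdot\|_u$ is the total variation norm of a signed measure restricted to $O_u$.

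\subsection{The main result}

\begin{theorem}\label{th:main}
Let $c$ and $\tilde c$ be random merit orders satisfying Assumption~\ref{as:tail}, with price distributions $F$ and $\tilde F$. Suppose that for one network $\tau$,
\[
F_\tau(\cdot\mid z)=\tilde F_\tau(\cdot\mid z)\quad\text{for almost every }z .
\]
Then the same equality holds for every network $\tau'$. Hence, under Assumptions~\ref{as:exo} and~\ref{as:tail}, prices observed under a known network identify the joint distribution of prices under any other.
\end{theorem}
\begin{proof}See Appendix~\ref{app}.\end{proof}

The theorem applies at each value of $X$. It therefore identifies counterfactual means, variances, correlations and spike probabilities as functions of the gas price. Comparing these functions across networks shows, market by market, whether integration mitigates or amplifies the response to gas. That response is causal if the gas price is itself exogenous.

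The distribution of $c$ is not identified. Taking $\tau=\tau_0$ in the theorem shows that two models are observationally equivalent whenever they give the same distribution to $c(q)$ for each $q$. The dependence between two points of the same curve is never learned, and it is not needed.

\subsection{From autarky to coupled markets}

We begin with networks whose conjugate is smooth. Let $D_R(b)$ be the principal minor of $\nabla^2h(b)$ with indices in $R$.

\begin{proposition}\label{pr:smooth}
Suppose that $h\in C^\infty(\R^n)$. For $\varphi\in C_c(\R^n)$ and $w\in C_c^\infty(\R^n)$, define
\begin{equation}\label{eq:Psi}
\Psi_\tau(a,q)=\sum_R\int_{b_R>a_R}\varphi(b)\,(\partial_Rw)\bigl(q+\nabla h(b)\bigr)\,D_R(b)\,db_R,
\qquad b=(b_R,a_{R^c}).
\end{equation}
Then $\int D_R(b)\,db_R\le|K_R|$ and, for every realization of $c$,
\begin{equation}\label{eq:id}
\int w(z)\,\varphi\bigl(p_\tau(z)\bigr)\,dz=\int\Psi_\tau\bigl(c(q),q\bigr)\,dq .
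\end{equation}
\end{proposition}
\begin{proof}See Appendix~\ref{app}.\end{proof}

The kernel $\Psi_\tau$ does not depend on $c$, and the integrand on the right of Eq.~\eqref{eq:id} uses one point of each curve. The autarky distribution therefore determines the coupled one.

For the converse, take $\lambda>0$ in $\R^n$, put $|\lambda|=\sum_i\lambda_i$, and define
\[
M_\lambda(A)=\int e^{\lambda\cdot z}F_\tau(A\mid z)\,dz,\qquad
\mu_\lambda(A)=\int e^{\lambda\cdot q}\Pr\bigl(c(q)\in A\bigr)\,dq .
\]
The first measure is observed, while the second refers to autarky. Define $\tilde M_\lambda$ and $\tilde\mu_\lambda$ in the same way from $\tilde c$.

\begin{proposition}\label{pr:iso}
Let $\tau$ be any network, let $c$ and $\tilde c$ satisfy Assumption~\ref{as:tail}, and fix $u<\bar p$. For all sufficiently small $\lambda>0$, the four measures are finite on $O_u$ and
\begin{equation}\label{eq:iso}
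\bigl\|(M_\lambda-\tilde M_\lambda)-(\mu_\lambda-\tilde\mu_\lambda)\bigr\|_u
\le\bigl(e^{3\rho|\lambda|}-1\bigr)\,\|\mu_\lambda-\tilde\mu_\lambda\|_u .
\end{equation}
\end{proposition}
\begin{proof}See Appendix~\ref{app}.\end{proof}

The constant depends only on the size of $K$. This is why the bound extends to networks with hard capacity limits, where $h$ has kinks.

The kernel also has an explicit form for such networks. For $y$ in the interior of $K_R$, let
\[
G_R(y,a)=\min\{\tau(m)-a_{R^c}\cdot m_{R^c}:\ m_R=y\}.
\]
This function is convex in $y$ and concave in $a_{R^c}$, so it is differentiable almost everywhere. Where it is, set
\[
b^R=(\nabla_yG_R,\ a_{R^c}),\qquad m^R=(y,\ -\nabla_{a_{R^c}}G_R).
\]
These are the prices and imports that result when the markets in $R$ import $y$ and the others trade at prices $a_{R^c}$. They are obtained from one convex program.

\begin{proposition}\label{pr:gen}
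For any network $\tau$, bounded Borel $\varphi$ and $w\in C_c^\infty(\R^n)$, define
\begin{equation}\label{eq:Psi2}
\Psi_\tau(a,q)=\sum_R\int_{K_R}\one\{b^R_R>a_R\}\,\varphi(b^R)\,(\partial_Rw)(q+m^R)\,dy .
\end{equation}
There is a Lebesgue-null set $N_\tau$ such that Eq.~\eqref{eq:id} holds for every realization of $c$ with $c(q)\notin N_\tau$ for almost every $q$.
\end{proposition}
\begin{proof}See Appendix~\ref{app}.\end{proof}

We set $\Psi_\tau(a,\cdot)=0$ for $a\in N_\tau$. As an example, join two markets by a line of capacity $\kappa$ and let $d=(1,-1)$. If $a_j$ is the lower of the two prices and $\bar a$ the higher, then
\[
\Psi_\tau(a,q)=\varphi(a)\,w\bigl(q+\kappa\operatorname{sgn}(a_1-a_2)\,d\bigr)+\varphi(\bar a,\bar a)\int_{-\kappa}^{\kappa}\partial_jw(q+xd)\,dx .
\]
The first term covers a congested line and the second a common price.

\subsection{Gains from trade and storage}

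For $0<r\le1$, let $\tau_r(m)=r\tau(m/r)$ be the network scaled down by the factor $r$.

\begin{corollary}\label{co:gain}
If $\tau(0)<\infty$, then for almost every $z$,
\[
\E\bigl[C(z)-V_\tau(z)\bigr]=\int_0^1\!\int h(a)\,F_{\tau_r}(da\mid z)\,dr .
\]
Under Assumptions~\ref{as:exo} and~\ref{as:tail}, the expected gain from any such network is therefore identified from prices observed under any known network.
\end{corollary}
\begin{proof}See Appendix~\ref{app}.\end{proof}

A change in the grid also changes the value of stored water. To allow for this, let $s$ be an observed vector of reservoir levels in a compact convex set. A \emph{technology} is a closed convex cost $\tau(m,s,s')$ of delivering $m$ while moving from $s$ to $s'$. It is bounded on its domain, which is bounded and contains $(0,s,s)$ for every $s$. The pairs $(c_t,Z_t)$, $t=1,\dots,T$, are independent across days, and each is revealed at the start of its day. Under rational expectations, day $t$ clears with the network $\tau_{t,s}$, where $W_{T+1}=0$ and
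\[
\tau_{t,s}(m)=\min_{s'}\{\tau(m,s,s')+W_{t+1}(s')\},\qquad
W_t(s)=\E\bigl[V_{\tau_{t,s}}(Z_t)-C_t(Z_t)\bigr].
\]

\begin{corollary}\label{co:dyn}
Suppose that the merit orders are uniformly bounded and that Assumptions~\ref{as:exo} and~\ref{as:tail} hold on each day. Then the distributions of $(s_t,Z_t,P_t)$, $t\le T$, under one known technology identify, under every technology, the functions $W_t$ and the distribution of day-$t$ prices given $(s,z)$.
\end{corollary}
\begin{proof}See Appendix~\ref{app}.\end{proof}

\section{Estimation with bounded variation in renewables}\label{sec:est}

Residual demand does not range over all of $\R^n$ in practice. For a polyhedral network, bounded variation is enough under the following condition.

\begin{assumption}\label{as:dens}
For almost every $q$, the vector $c(q)$ has a density.
\end{assumption}

Stepwise merit orders satisfy it if the heights of the steps are continuously distributed. It rules out exact ties in autarky, but not the ties that trade creates.

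We observe $T$ days under a polyhedral network $\tau$ and wish to evaluate an arbitrary network $\tau'$, whose domain has closure $K'$. Fix a bounded Borel function $\varphi$ of prices and a weight $w\in C_c^\infty(\R^n)$, such as a density of weather scenarios. The target for day $t$ is
\[
\theta_t=\int w(z)\,\varphi\bigl(p_{\tau',t}(z)\bigr)\,dz,
\]
where $p_{\tau',t}$ is computed with that day's realized merit orders $c_t$. Let $\mathcal G_t$ be generated by the past, $X_t$ and $c_t$. Let $\Omega$ be the set where the conjugate $h$ of $\tau$ is differentiable. We weight by the inverse density of residual demand, as in special-regressor methods (Lewbel, 2000):
\[
\xi_t=\one\{P_t\in\Omega\}\,\frac{\Psi_{\tau'}\bigl(P_t,\ Z_t-\nabla h(P_t)\bigr)}{f_t(Z_t)} .
\]

\begin{theorem}\label{th:est}
Let each $c_t$ satisfy Assumption~\ref{as:dens}. Suppose that, given $\mathcal G_t$, $Z_t$ has a density $f_t$ that is known to the analyst, with $f_t\ge f_0>0$ on $\supp w-K'+K$. Then $\E[\xi_t\mid\mathcal G_t]=\theta_t$ and, for every $T$ and $\alpha\in(0,1)$,
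\[
\Pr\left(\Bigl|\frac1T\sum_{t=1}^T(\xi_t-\theta_t)\Bigr|>L\sqrt{\frac{2\log(2/\alpha)}{T}}\right)\le\alpha,
\qquad
L=\frac{\|\varphi\|_\infty}{f_0}\sum_R|K'_R|\,\|\partial_Rw\|_\infty .
\]
\end{theorem}
\begin{proof}See Appendix~\ref{app}.\end{proof}

Assumptions~\ref{as:exo} and~\ref{as:tail} are replaced here by the condition on $f_t$. Apart from this condition, the merit orders may depend on the past in any way. The bound thus remains valid across a break such as that of 2022.

The estimator has two limitations. It uses only days on which prices pin down the trade flows, and $L$ generally grows exponentially with $n$. It establishes that the parametric rate is attainable, but we do not claim that it is efficient.

\section{Can the network be learned from prices alone?}\label{sec:net}

The capacity that is effectively open to trade may differ from the published one, and in many commodity markets none is published. A polyhedral network can nevertheless be recovered. The reason is that a wider line keeps prices equal over a wider range of residual demands.

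Let $J\subseteq(-\infty,\bar p)$ be a nonempty open interval. We say that $c$ has \emph{full support on $J^n$} if $\int\Pr(c(q)\in A)\,dq>0$ for every nonempty open $A\subseteq J^n$.

\begin{theorem}\label{th:net}
Let $\tau$ and $\tilde\tau$ be polyhedral networks. Let $c$ and $\tilde c$ satisfy Assumptions~\ref{as:tail} and~\ref{as:dens}, and let $c$ have full support on $J^n$. If $F_\tau(\cdot\mid z)=\tilde F_{\tilde\tau}(\cdot\mid z)$ for almost every $z$, then $h-\tilde h$ is affine on $J^n$.

In particular, suppose that the two networks are indicators of polytopes in the hyperplane $\sum_im_i=0$. Then $\tilde K$ is a translate of $K$. If both polytopes are symmetric about the origin, then $\tilde K=K$ and the two models give the same price distribution under every network.
\end{theorem}
\begin{proof}See Appendix~\ref{app}.\end{proof}

Some normalization of location is unavoidable, since a permanent import has the same effect as a shift of the merit order. Symmetry holds for lossless lines with equal ratings in both directions, with or without Kirchhoff's laws. For such grids, prices and forecasts identify both the set of feasible trades and the effect of changing it.

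The network may vary with $X$, but it cannot be allowed to vary in an unobserved way. Consider two models of two markets. In the first, $c(q)=q$ and the line has capacity $1$ or $3$ with equal probability. In the second, the capacity is $2$ and $c(q)=(q_1-\eta,\,q_2+\eta)$, where $\eta=\pm1$ with equal probability.

In both models, prices are $(z_1-x,\,z_2+x)$, where $x$ is the projection of $(z_1-z_2)/2$ on a random interval. The interval is $[-1,1]$ or $[-3,3]$ in the first model, and $[-1,3]$ or $[-3,1]$ in the second. For a given $z$ only one endpoint matters, and each endpoint has the same distribution in the two models. The data are therefore identical. Yet autarky prices are deterministic given $z$ in the first model and random in the second.

\section{Conclusions}\label{sec:concl}

Whether integration mitigates or amplifies a shock is an identified question. It can be answered from prices, load and renewable forecasts, and fuel prices, without choosing a functional form for supply. The same data identify the gains from trade and, for polyhedral grids with continuously distributed bids, the grid itself.

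The results rely on three economic restrictions. Residual demand is exogenous given the covariates. Unobserved costs are separable across markets. The merit orders do not respond to the network, except through storage that is modeled explicitly. Investment and strategic changes in bids are therefore outside the analysis. An efficient estimator for large grids, and an application to European data, remain for future work. For policy, the example in Section~\ref{sec:net} gives a reason to publish the transmission capacity that is available in each hour: unrecorded outages of lines can destroy identification.

\appendix
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\setcounter{equation}{0}
\section{Proofs}\label{app}

We use the following facts from Rockafellar (1970).
\begin{itemize}
\item Finite convex functions on open convex sets, and finite convex-concave functions on products of such sets, are differentiable almost everywhere (Theorems 25.5 and 35.9).
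\item If finite convex functions converge pointwise on an open convex set and the limit is differentiable at $x$, then their subgradients at $x$ converge to its gradient (Theorem 24.5).
\item The conjugate of $V_\tau$ is $C^*+h$. Since $h$ is finite, $p\in\partial V_\tau(z)$ if and only if $z\in\partial C^*(p)+\partial h(p)$ (Theorems 16.4, 23.5 and 23.8). This is the description of clearing prices in Section~\ref{sec:model}.
\end{itemize}
Where $V_\tau$ is not differentiable, we define $p_\tau$ by right partial derivatives, which makes it jointly measurable. At a clearing price, $c_i(z_i-m_i)\le p_i$ and $m\in K$. Hence
\begin{equation}\label{eq:dom}
p_i<u\quad\Longrightarrow\quad z_i\le Q_i(u)+\rho .
\end{equation}

\emph{Smoothing.} Let $h^k$ be the convolution of $h$ with a smooth probability density supported in the ball of radius $1/k$. It is smooth and convex, its gradient lies in $K$, and $\|h^k-h\|_\infty\to0$ because $h$ is Lipschitz. Its conjugate $\tau^k$ has the same domain as $\tau$, and $|\tau^k-\tau|\le\|h^k-h\|_\infty$ on that domain. Therefore $V_{\tau^k}\to V_\tau$ uniformly and, for every realization of $c$,
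\begin{equation}\label{eq:conv}
p_{\tau^k}(z)\to p_\tau(z)\quad\text{for almost every }z .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pr:smooth}]
Fix $a_{R^c}$. The map $b_R\mapsto\nabla_Rh(b)$ is the gradient of a smooth convex function. It takes values in $K_R$ and has Jacobian $D_R\ge0$. If two distinct points have the same image, the map is constant on the segment between them, so $D_R$ vanishes at both. The map is thus injective on $\{D_R>0\}$, and $\int D_R\,db_R\le|K_R|$.

Suppose first that each $c_i$ is a smooth bijection of $\R$ with positive derivative. Let $S_i$ be its inverse and $S(b)=(S_i(b_i))_i$. Then $b\mapsto S(b)+\nabla h(b)$ is a diffeomorphism of $\R^n$ with inverse $p_\tau$. Its Jacobian is
\[
\det\bigl(\operatorname{diag}(S_i'(b_i))+\nabla^2h(b)\bigr)=\sum_RD_R(b)\prod_{i\notin R}S_i'(b_i).
\]
The left side of Eq.~\eqref{eq:id} therefore equals
\[
\sum_R\int\varphi(b)\,w\bigl(S(b)+\nabla h(b)\bigr)\,D_R(b)\prod_{i\notin R}S_i'(b_i)\,db .
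\]
In the term indexed by $R$, substitute $q_i=S_i(b_i)$ for $i\notin R$, so that $b_i=c_i(q_i)$ for these indices. Since $w$ has compact support,
\[
w\bigl(S(b)+\nabla h(b)\bigr)=\int\prod_{i\in R}\one\{q_i<S_i(b_i)\}\,(\partial_Rw)\bigl(q+\nabla h(b)\bigr)\,dq_R .
\]
The inequality $q_i<S_i(b_i)$ is equivalent to $b_i>c_i(q_i)$. Fubini's theorem now gives Eq.~\eqref{eq:id}.

For a general $c$, mollify each $c_i$ at scale $\delta$ and add $\delta q_i$. The resulting curves are of the type just treated. As $\delta\to0$, they converge to $c$ almost everywhere and their integrals converge to $C$ locally uniformly. The value functions in Eq.~\eqref{eq:V} then converge, and so do the prices at almost every $z$. The function $\Psi_\tau$ is bounded and continuous, and it vanishes unless $q\in\supp w-K$. Dominated convergence on both sides completes the proof.
\end{proof}

\emph{Exponential weights.} Suppose that $\varphi$ vanishes outside $O_u$ and that every $Q_i(u)<\infty$. Then Eq.~\eqref{eq:id} extends to $w(z)=e^{\lambda\cdot z}$ with $\lambda>0$, both in Proposition~\ref{pr:smooth} and in Proposition~\ref{pr:gen}. To see this, apply it to $w_j(z)=e^{\lambda\cdot z}\chi(z/j)$, where $\chi\in C_c^\infty$ equals one near the origin. The derivatives $\partial_Rw_j$ converge pointwise and are bounded by a constant times $e^{\lambda\cdot z}$. The left integrand vanishes unless $z_i\le Q_i(u)+\rho$ for all $i$, by Eq.~\eqref{eq:dom}. The right integrand vanishes unless $c(q)\in O_u$, because $a\le b$ in every term of $\Psi_\tau$, and this forces $q_i\le Q_i(u)$. Dominated convergence applies.

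\begin{proof}[Proof of Proposition~\ref{pr:iso}]
Take $\varepsilon$ from Assumption~\ref{as:tail}, common to all markets and both models, and let $0<\lambda_i\le\varepsilon/n$. Eq.~\eqref{eq:dom} and H\"older's inequality give
\[
M_\lambda(O_u)\le\E\prod_i\lambda_i^{-1}e^{\lambda_i(Q_i(u)+\rho)}<\infty .
\]
The same bound applies to the other three measures.

Let $\varphi\in C_c(O_u)$ with $\|\varphi\|_\infty\le1$, and suppose first that $h$ is smooth. For $w(z)=e^{\lambda\cdot z}$ we have $\Psi_\tau(a,q)=e^{\lambda\cdot q}\psi(a)$, where
\[
\psi(a)=\sum_R\Bigl(\prod_{i\in R}\lambda_i\Bigr)\int_{b_R>a_R}\varphi(b)\,e^{\lambda\cdot\nabla h(b)}D_R(b)\,db_R .
\]
The function $\psi$ vanishes outside $O_u$. Its term for $R=\emptyset$ differs from $\varphi(a)$ by at most $e^{\rho|\lambda|}-1$. Every other term is bounded in absolute value by $e^{\rho|\lambda|}\prod_{i\in R}(2\rho\lambda_i)$, since $|K_R|\le(2\rho)^{|R|}$. Hence
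\[
\|\psi-\varphi\|_\infty\le e^{\rho|\lambda|}\prod_i(1+2\rho\lambda_i)-1\le e^{3\rho|\lambda|}-1 .
\]
Taking expectations in Eq.~\eqref{eq:id} gives $\int\varphi\,dM_\lambda=\int\psi\,d\mu_\lambda$. The same $\psi$ serves for the second model. Therefore
\begin{equation}\label{eq:test}
\Bigl|\int\varphi\,d(M_\lambda-\tilde M_\lambda)-\int\varphi\,d(\mu_\lambda-\tilde\mu_\lambda)\Bigr|
\le\bigl(e^{3\rho|\lambda|}-1\bigr)\|\mu_\lambda-\tilde\mu_\lambda\|_u .
\end{equation}
For a general network, apply Eq.~\eqref{eq:test} to $\tau^k$. Only the first integral depends on $k$, and it converges by Eqs.~\eqref{eq:dom} and~\eqref{eq:conv}. So Eq.~\eqref{eq:test} holds for $\tau$. Taking the supremum over $\varphi$ yields Eq.~\eqref{eq:iso}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $u<\bar p$. By hypothesis, $M_\lambda=\tilde M_\lambda$. For small $\lambda$ the constant in Eq.~\eqref{eq:iso} is below one, so $\mu_\lambda=\tilde\mu_\lambda$ on $O_u$. Thus, for each $\varphi\in C_c(O_u)$, the function
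\[
q\mapsto\E\varphi(c(q))-\E\varphi(\tilde c(q))
\]
has an absolutely convergent Laplace transform that vanishes on an open set of $\lambda$. The function is therefore zero almost everywhere. Using countably many $\varphi$ and $u$, we obtain for almost every $q$
\begin{equation}\label{eq:cdf}
\Pr\bigl(c(q)\le a\bigr)=\Pr\bigl(\tilde c(q)\le a\bigr)\quad\text{for all }a\in(-\infty,\bar p)^n .
\end{equation}
By left continuity, approaching $q$ from below extends Eq.~\eqref{eq:cdf} to every $q$.

Now let $q_j\to-\infty$ and then $a_j\uparrow\bar p$ for any set of indices $j$. Since $\inf c_j<\bar p$ almost surely, this removes those coordinates from both events in Eq.~\eqref{eq:cdf}. Since $c_j\le\bar p$, a coordinate with $a_j\ge\bar p$ imposes no restriction either. So Eq.~\eqref{eq:cdf} holds for every $a\in\R^n$, and $c(q)$ and $\tilde c(q)$ have the same distribution for every $q$.

Finally, let $\tau'$ be any network and apply Proposition~\ref{pr:smooth} to its smooth approximations. The expectation of the right side of Eq.~\eqref{eq:id} is the same in the two models. By Eq.~\eqref{eq:conv}, so is $\int w(z)\E\varphi(p_{\tau'}(z))\,dz$. Varying $w$, and $\varphi$ over a countable dense family, gives $F_{\tau'}(\cdot\mid z)=\tilde F_{\tau'}(\cdot\mid z)$ for almost every $z$.
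\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:gen}]
For fixed $a_{R^c}$, the function $G_R(\cdot,a)$ is closed and convex on the whole space, with conjugate $b_R\mapsto h(b_R,a_{R^c})$. Let $(y,a)$ be a point of differentiability and let $m$ attain the minimum that defines $G_R$. Then $G_R(y,\cdot)$ lies below an affine function with slope $-m_{R^c}$ and touches it at $a$, so $m=m^R$. The subgradient inequality in $y$ gives $b^R\in\partial\tau(m^R)$. We have shown that
\begin{equation}\label{eq:dual}
m^R\in\partial h(b^R),\qquad
b^R_R\text{ is the only }b_R\text{ with }y\in\partial_{b_R}h(b_R,a_{R^c}).
\end{equation}

If $h$ is smooth, change variables by $y=\nabla_Rh(b)$ in Eq.~\eqref{eq:Psi}. The boundary of $K_R$ is null, so the area formula and Eq.~\eqref{eq:dual} show that Eqs.~\eqref{eq:Psi} and~\eqref{eq:Psi2} agree for almost every $a$.

For a general network, the functions $G_R^k$ built from $\tau^k$ converge uniformly to $G_R$. For almost every $(y,a)$, all these functions are differentiable and $b^R_i\ne a_i$ for every $i\in R$. The last property holds because $b^R$ does not depend on $a_R$. At such points the partial gradients converge. So does the integrand of Eq.~\eqref{eq:Psi2}, for every $q$, $w$ and $\varphi\in C_c$.

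By Fubini's theorem and bounded convergence, $\Psi_{\tau^k}(a,q)\to\Psi_\tau(a,q)$ for all $a$ outside a null set $N_\tau$ that does not depend on $q$, $w$ or $\varphi$. These functions are uniformly bounded and vanish unless $q\in\supp w-K$. If $c(q)\notin N_\tau$ for almost every $q$, we may therefore pass to the limit in Eq.~\eqref{eq:id}, using Eq.~\eqref{eq:conv} on the left. Both sides are integrals of $\varphi$ against finite signed measures, so the identity extends to bounded Borel $\varphi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:gain}]
The conjugate of $\tau_r$ is $rh$, so
\[
V_{\tau_r}(z)=\max_a\{a\cdot z-C^*(a)-rh(a)\},
\]
and the maximizers are the clearing prices. This function is convex in $r$, with subgradient $-h(p)$ for any clearing price $p$. It is continuous on $(0,1]$, and it tends to $C(z)$ as $r\to0$ because $K$ is bounded and $\tau(0)$ is finite. For almost every $z$, the clearing price is unique for almost every $r$. Hence
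\[
C(z)-V_\tau(z)=\int_0^1h\bigl(p_{\tau_r}(z)\bigr)\,dr .
\]
Since $h\ge-\tau(0)$, Tonelli's theorem allows us to take expectations. Theorem~\ref{th:main} identifies each $F_{\tau_r}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:dyn}]
Backward induction shows that each $W_t$ is bounded, convex and, by Fatou's lemma, lower semicontinuous. Each $\tau_{t,s}$ is therefore a network with $\tau_{t,s}(0)<\infty$.

Suppose that $W_{t+1}$ is identified for every technology, as it is for $t=T$. Then the networks $\tau_{t,s}$ are known. The level $s_t$ is independent of $(c_t,Z_t)$, so the data give $F_{\tau_{t,s}}$ for at least one $s$. Theorem~\ref{th:main} identifies day-$t$ prices for every $s$ and every technology. Corollary~\ref{co:gain} and the observed distribution of $Z_t$ then identify $W_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:est}]
The function $h$ is a maximum of finitely many affine functions. Hence $\Omega$ has a null complement and is a finite disjoint union of open sets $\Omega_v$ on which $\partial h=\{v\}$, with $v\in K$. A price in $\Omega_v$ clears the market at $z$ if and only if it belongs to $\partial C(z-v)$. So for almost every $z$,
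\begin{equation}\label{eq:shift}
p_\tau(z)\in\Omega_v\iff c(z-v)\in\Omega_v,\qquad\text{and then }p_\tau(z)=c(z-v).
\end{equation}
The numerator of $\xi_t$ vanishes unless $Z_t\in\supp w-K'+K$, and we set $\xi_t=0$ outside this set. The density then cancels, and Eq.~\eqref{eq:shift} gives
\[
\E[\xi_t\mid\mathcal G_t]=\sum_v\int\one\{c_t(q)\in\Omega_v\}\,\Psi_{\tau'}\bigl(c_t(q),q\bigr)\,dq .
\]
By Assumption~\ref{as:dens} and Fubini's theorem, almost surely $c_t(q)\in\Omega\setminus N_{\tau'}$ for almost every $q$. The sum thus equals $\theta_t$ by Proposition~\ref{pr:gen}.

Eq.~\eqref{eq:Psi2} gives $|\xi_t|\le L$. The variables $\xi_t-\theta_t$ are therefore martingale differences, each conditionally confined to an interval of length $2L$. The martingale form of Hoeffding's (1963) inequality bounds the probability that their average exceeds $x$ in absolute value by $2e^{-Tx^2/(2L^2)}$.
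\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:net}]
Choose finitely many hyperplanes that contain all kinks of $h$ and $\tilde h$, and let $\Omega^\circ$ be the complement of their union. Both functions are affine on each cell of $\Omega^\circ$. Take two cells that share a facet meeting $J^n$, and let $d$ be a normal vector pointing from the first into the second. Let $B$ be a nonempty, relatively open subset of the facet whose closure is compact, lies in $J^n$, and meets no other hyperplane.

Across $B$, the gradient of $h$ jumps from some $v$ to $v+\ell d$, where $\ell\ge0$. On $B$, the set $\partial h$ is the segment between these two vectors. We show that the data determine $\ell$.

For each $i$ with $d_i\ne0$, let $B_i$ be the set of points obtained from a point of $B$ by strictly lowering its $i$th coordinate. This set is open, meets $J^n$, and lies in some $O_u$ with $u<\bar p$. Put $\lambda=(t,\dots,t)$ with $t>0$ small. Then $0<\mu_\lambda(B_i)<\infty$.

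Apply Proposition~\ref{pr:gen} with $\varphi=\one_B$ and $w(z)=e^{\lambda\cdot z}$, as Assumption~\ref{as:dens} permits, and take expectations. There are three cases.
\begin{itemize}
\item The term $R=\emptyset$ contributes nothing, since $B$ is null.
\item If $b^R\in B$, then by Eq.~\eqref{eq:dual} the point $y$ lies in the projection of the segment $[v,v+\ell d]$. This projection is null if $|R|\ge2$, or if $R=\{i\}$ and $\ell d_i=0$.
\item Let $R=\{i\}$ with $\ell d_i\ne0$. By Eq.~\eqref{eq:dual}, up to a null set, $b^R\in B$ and $b_i^R>a_i$ hold together exactly when $a\in B_i$ and $y$ lies between $v_i$ and $v_i+\ell d_i$. In that case $m^R$ is the point of the segment whose $i$th coordinate is $y$.
\end{itemize}
It follows that
\[
M_\lambda(B)=t\,\ell\,\Bigl(\int_0^1e^{\lambda\cdot(v+r\ell d)}\,dr\Bigr)\sum_{i:\,d_i\ne0}|d_i|\,\mu_\lambda(B_i).
\]
The integral lies between $e^{-\rho nt}$ and $e^{\rho nt}$. By Eq.~\eqref{eq:shift} and Assumption~\ref{as:dens}, so does the ratio $M_\lambda(B_i\cap\Omega^\circ)/\mu_\lambda(B_i)$. Therefore
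\begin{equation}\label{eq:ell}
\ell=\lim_{t\downarrow0}\frac{M_\lambda(B)}{t\sum_{i:\,d_i\ne0}|d_i|\,M_\lambda(B_i\cap\Omega^\circ)} .
\end{equation}
The two models have the same $M_\lambda$. In particular, the denominator is positive in the second model too, and the same argument shows that Eq.~\eqref{eq:ell} gives the jump of $\nabla\tilde h$. The gradient of $h-\tilde h$ is thus the same on adjacent cells. Any two cells that meet $J^n$ are joined by a chain of cells whose shared facets meet $J^n$. So $h-\tilde h$ is affine on $J^n$.

For indicators of polytopes in $\sum_im_i=0$, the functions $h$ and $\tilde h$ are positively homogeneous and invariant under translation along $(1,\dots,1)$. By invariance, their difference is affine near the origin. By homogeneity, it is linear everywhere. Hence $\tilde K=K+m_0$ for some $m_0$. If both sets are symmetric, then $K+m_0=K-m_0$, and boundedness forces $m_0=0$. The last claim follows from Theorem~\ref{th:main}.
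\end{proof}

\end{document}
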